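\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Zlemma}{Lemma}
\renewcommand{\theZlemma}{Z\arabic{Zlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\kk}{\mathbf k}
\newcommand{\eu}{\mathsf e}
\newcommand{\hF}{\widehat F}
\newcommand{\uF}{\widehat{\mathsf F}}
\newcommand{\gw}{\mathsf{gw}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
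\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\title{BPS states of curves beyond the \'etale level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple covers of a curve in a Calabi--Yau 3--fold are graded by a positive integer, the level. Bryan and Pandharipande proved that their idealized local BPS invariants are integers at the first, or \'etale, level. We treat all levels. For an isolated pseudo-holomorphic curve of positive genus, the invariants of every level are integers. For the idealized invariants we determine the primes in the denominators: an odd prime $p$ first appears at level $p$, and the prime $2$ first appears at level $8$. We also prove the finiteness conjecture for the idealized invariants, with a sharp genus bound, and the congruence for Hurwitz numbers conjectured by Bryan and Pandharipande.
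\end{abstract}

\section{Introduction and Results}

\subsection{Gromov--Witten and BPS invariants}

Put $y=4\sin^2(t/2)$, and let $P_m\in\Z[y]$ be the polynomial of degree $m$ with $P_m(y)=4\sin^2(mt/2)$. The BPS invariants of a Calabi--Yau 3--fold $X$ are obtained from its Gromov--Witten invariants through the Gopakumar--Vafa formula
\[
\sum_{\beta\ne0}\sum_{g\ge0}N^g_\beta(X)\,t^{2g-2}q^\beta
=\sum_{\beta\ne0}\sum_{g\ge0}n^g_\beta(X)\sum_{m>0}\frac1m P_m(y)^{g-1}q^{m\beta}.
\]
For closed symplectic $X$ they are integers, by Ionel and Parker \cite{IP}. They vanish for fixed $\beta$ and large $g$, by Doan, Ionel and Walpuski \cite{DIW}. This paper concerns finer questions, raised by Bryan and Pandharipande \cite{BP1}, about the contribution of a single curve.

\subsection{Local contributions and their levels}

Let $C$ be a nonsingular curve of genus $g\ge1$. The following grading was introduced in \cite[Section 2.2]{BP1}.

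\begin{definition}
The \emph{level} of a connected stable map $f\colon D\to C$ of degree $d>0$ is
\[
k=d\big/[\pi_1(C):f_*\pi_1(D)].
\]
The map is \emph{primitive} if $k=d$.
\end{definition}

A map of level $k$ is a primitive map of degree $k$ followed by an \'etale cover. The level is locally constant in families. We apply this grading to two kinds of local invariants.

\begin{definition}
The \emph{idealized} local invariants of \cite{BP1} are
\[
N^h_d(g)=\int_{[\overline M_{g+h}(C,d)]^{vir}}c\bigl(-R^\bullet\pi_*f^*(\OO_C\oplus\omega_C)\bigr),
\]
where $\pi$ is the universal curve and $f$ the universal map. Write $N^h_{d,k}(g)$ for the contribution of the maps of level $k$. The \emph{BPS invariants of level $k$} are defined by
\begin{equation}\label{eq:def}
\sum_{d,h}N^h_{d,k}(g)\,t^{2(g+h-1)}q^d=\sum_{d,h}n^h_{d,k}(g)\sum_{m>0}\frac1mP_m(y)^{g+h-1}q^{md}.
\end{equation}
\end{definition}

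The local BPS invariants of \cite{BP1} are $n^h_d(g)=\sum_{k\mid d}n^h_{d,k}(g)$, and the \'etale ones are $n^h_{d,1}(g)$.

\begin{definition}
Let $X$ be a closed symplectic Calabi--Yau 6--manifold with a tame almost complex structure $J$. An embedded $J$--holomorphic curve $C\subset X$ is \emph{isolated} if it is regular and, for each $d$, some tubular neighborhood of $C$ contains no other irreducible $J$--holomorphic curve of degree at most $d$. The covers of $C$ of level $k$ then make a well-defined contribution $N^h_{d,k}(C\subset X)$ to $N^{g+h}_{d[C]}(X)$. We define $n^h_{d,k}(C\subset X)$ from these numbers as in (\ref{eq:def}).
\end{definition}

For a generic compatible $J$, every embedded curve is super-rigid \cite{We} and isolated \cite{DW}. The two kinds of invariants agree for a super-rigid curve in an algebraic 3--fold, but in general they differ.

The main theorem of \cite{BP1} (Theorem 1.10) is that $n^h_{d,1}(g)\in\Z$. Bryan and Pandharipande later computed the idealized theory \cite{BP2,BP4}; see also \cite{Sch} for a formula in terms of Bethe roots. They found that the $n^h_2(g)$ are integers, and that integrality fails in degree $3$ \cite{BP3}. The degree $2$ invariants have recently been compared with sheaf counts by Xing \cite{Xi}. A preprint of Wuebben \cite{Wu}, which we know only by its title, also concerns denominators for triple curves. For an isolated curve, the results of \cite{IP,DIW} control the sum over all levels. They do not separate the levels, and they do not apply to the idealized invariants.

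\subsection{Results}

\subsubsection{Isolated curves}

For actual curves, integrality holds level by level.

\begin{theorem}\label{thm:isolated}
Let $C\subset X$ be an isolated curve of genus $g\ge1$. Then $n^h_{d,k}(C\subset X)\in\Z$ for all $d$, $k$ and $h$. For fixed $d$, only finitely many of these numbers are nonzero.
\end{theorem}

The proof, in Section~\ref{sec:isolated}, applies the cluster recursion of \cite{IP,DIW} to each level and evaluates the resulting terms by the algebra of Section~\ref{sec:inversion}.

\subsubsection{The idealized invariants}

Here denominators do occur, and we determine the level at which each prime enters. Let $R_k\subset\Q$ be the ring generated by $1/p$ for the odd primes $p\le k$, together with $1/2$ if $k\ge8$. Thus $R_1=R_2=\Z$, and $R_k=\Z[1/k!]$ for $k\ge8$.

\begin{theorem}\label{thm:primes}
For all $g\ge2$ and all $d$, $k$ and $h$,
\[
n^h_{d,k}(g)\in R_k .
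\]
In particular $n^h_d(g)\in R_d$. Conversely, for each odd $g\ge3$, the invariants $n^h_{d,j}(g)$ of level $j\le k$ generate the ring $R_k$.
\end{theorem}

The case $k=1$ is the theorem of \cite{BP1}. As in that case, the ring does not depend on $d$, although both the inversion of (\ref{eq:def}) and the weighted numbers of \'etale covers introduce the primes dividing $d/k$.

Our next result is the finiteness half of the local Gopakumar--Vafa conjecture. Define
\[
\tau_k=\frac{k(k+3)}4+\eta_k,\qquad
\eta_3=\eta_6=\tfrac12,\quad \eta_4=\eta_5=\tfrac13,\quad \eta_k=0\ \text{ otherwise}.
\]
Call $(k,g)$ \emph{extremal} in the following cases: $k\in\{1,3,6\}$; or $k\in\{4,5\}$ and $g\equiv1\bmod3$; or $k$ takes any other value and $g$ is odd.

\begin{theorem}\label{thm:genus}
Let $g\ge2$. Then
\[
n^h_{d,k}(g)=0\quad\text{if}\quad g+h-1>(g-1)\,\frac dk\,\tau_k ,
\]
and $n^h_d(g)=0$ if $g+h-1>(g-1)\tau_d$. If $(d,g)$ is extremal and $g+h-1=(g-1)\tau_d$, then $n^h_d(g)=n^h_{d,d}(g)\ne0$.
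\end{theorem}

So none of the constants $\tau_k$ can be lowered. We do not determine the last nonzero invariant for the non-extremal pairs, nor the exact ring generated by the invariants for even $g$.

In Section~\ref{sec:ideal} we reduce Theorems~\ref{thm:primes} and~\ref{thm:genus} to four properties of the disconnected series. One is deduced from Pardon's structure theorem \cite{Par}. The other three come from a stable pairs calculation in Section~\ref{sec:pairs}. The late arrival of the prime $2$ has an arithmetic cause: a line subbundle of degree $m\ge0$ of the generic normal bundle can only be defined over field extensions of degree divisible by $2^{2m+1}$.

\subsubsection{Covers with two branch points}

Let $D_{d,g}$, $D^*_{d,g}$ and $D^{**}_{d,g}$ count the connected degree $d$ covers of $C$ having, respectively, two simple branch points, one node, or one double ramification point. The branch locus is fixed, and each cover has weight $1/|\Aut|$. By \cite[Theorem 1.13]{BP1}, the covers with two branch points contribute $\Upsilon_{d,g}/216$ to the idealized theory, where
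\[
\Upsilon_{d,g}=(g-1)\bigl(27(g-1)D_{d,g}-27D^*_{d,g}-D^{**}_{d,g}\bigr).
\]

\begin{theorem}\label{thm:216}
For all $d\ge1$ and $g\ge1$, we have $\Upsilon_{d,g}\equiv0\pmod{216}$.
\end{theorem}

This is Conjecture 1.15 of \cite{BP1}, without its hypothesis that $d$ is not divisible by $4$, $6$ or $9$. The cases $d=2,3$ are due to Bryan \cite{Bry}.

\section{Inversion and primitive invariants}\label{sec:inversion}

From now on we write $e=g-1$. In this section we express the primitive invariants as universal integer polynomials in the eigenvalues of the local theory.

\subsection{Inversion of the Gopakumar--Vafa formula}

Suppose that $\sum_dF_dq^d=\sum_{d,m}\frac1mB_d(P_m(y))q^{md}$ with $F_d\in\Q[y]$. M\"obius inversion gives
\begin{equation}\label{eq:inv}
B_d(y)=\sum_{m\mid d}\frac{\mu(m)}mF_{d/m}(P_m(y)).
\end{equation}
The following criterion is standard.

\begin{lemma}\label{lem:exp}
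Let $R\subset\Q$ be a subring. If $\exp\sum F_dq^d\in R[y][[q]]$, then $B_d\in R[y]$ for all $d$.
\end{lemma}

\begin{proof}
Put $z=\exp(it)$, so that $P_m(y)=2-z^m-z^{-m}$, and write $B_d=\sum_j b_{d,j}z^j$. Then
\[
\exp\sum F_dq^d=\prod_{d,j}(1-z^jq^d)^{-b_{d,j}}.
\]
A subring of $\Q$ is closed under $b\mapsto\binom bn$, so $b_{d,j}\in R$ by induction on $d$. Finally, $\Q[y]\cap R[z^{\pm1}]=R[y]$.
\end{proof}

\subsection{Primitive Gromov--Witten invariants}

Let $F_{d,e}=\sum_hN^h_d(g)t^{2(e+h)}$ and $\hF_{k,e}=\sum_hN^h_{k,k}(g)t^{2(e+h)}$. Let $C_{l,g}$ be the weighted number of connected \'etale covers of $C$ of degree $l$. Lifting each map to the cover determined by its image in $\pi_1(C)$ gives \cite[Section 2.2]{BP1}
\begin{equation}\label{eq:prim}
\sum_hN^h_{kl,k}(g)\,t^{2(e+h)}=C_{l,g}\hF_{k,le},\qquad F_{d,e}=\sum_{kl=d}C_{l,g}\hF_{k,le}.
\end{equation}

Define the disconnected series by $1+\sum_d Z_{d,e}q^d=\exp\sum_d F_{d,e}q^d$. By the structure theorem of \cite{BP2}, there are series $\lambda_\rho\in\Q[[t]]$, indexed by partitions and independent of $e$, such that
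\begin{equation}\label{eq:tqft}
Z_{d,e}=\sum_{\rho\vdash d}\lambda_\rho^{\,e}.
\end{equation}
If $H_\rho$ is the product of the hook lengths of $\rho$, the classical count of \'etale covers reads
\begin{equation}\label{eq:etale}
\exp\sum_lC_{l,g}q^l=\sum_\rho H_\rho^{2e}q^{|\rho|}.
\end{equation}

Let $S=\Z[X_\rho,Y_\rho]$, where $\rho$ runs over the nonempty partitions and we set $Y_{(1)}=1$. Give $X_\rho$ weight $|\rho|$ and $Y_\rho$ weight $0$. Let $\psi_l$ be the endomorphism of $S$ raising each variable to the $l$th power. Define $\mathsf F_d,\mathsf C_d\in S\otimes\Q$ by
\[
\sum\mathsf F_dq^d=\log\Bigl(1+\sum X_\rho q^{|\rho|}\Bigr),\qquad
\sum\mathsf C_dq^d=\log\Bigl(1+\sum Y_\rho q^{|\rho|}\Bigr).
\]
Since $\mathsf C_1=1$, the equations $\mathsf F_d=\sum_{kl=d}\mathsf C_l\,\psi_l(\uF_k)$ determine elements $\uF_k\in S\otimes\Q$. Let $\ev_e$ be the substitution $X_\rho\mapsto\lambda_\rho^e$, $Y_\rho\mapsto H_\rho^{2e}$.

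\begin{proposition}\label{prop:universal}
\begin{enumerate}
\item[(a)] $\uF_k$ is homogeneous of weight $k$, and is symmetric in the $X_\rho$ of each given size. The difference $\uF_k-\sum_{\rho\vdash k}X_\rho$ involves no $X_\rho$ with $|\rho|\ge k$.
\item[(b)] For $e\ge0$ we have $\ev_e(\mathsf C_l)=C_{l,g}$ and $\ev_e(\psi_l\uF_k)=\hF_{k,le}$.
\item[(c)] $\uF_k\in S$. Moreover, if $\gamma_l\in S\otimes\Q$ and $\exp\sum\gamma_lq^l\in S[[q]]$, then
\[
\exp\sum_l\gamma_l\,\psi_l(\uF_k)\,q^l\in S[[q]].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from the recursion. Part (b) follows by induction on $k$ from (\ref{eq:prim})--(\ref{eq:etale}) and the identity $\ev_e\psi_l=\ev_{le}$.

For (c), define an associative product on sequences in $S\otimes\Q$ by
\[
(a*b)_n=\sum_{lm=n}a_l\,\psi_l(b_m),
\]
and let $\zeta_n=1/n$. For a monomial $M$ we have $\exp\sum_m\psi_m(M)q^{mn}/m=(1-Mq^n)^{-1}$. Hence $\exp\sum a_nq^n$ lies in $S[[q]]$ exactly when $a=\zeta*b$ for a sequence $b$ in $S$.

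In particular $\mathsf F=\zeta*\alpha$ and $\mathsf C=\zeta*\beta$, with $\alpha$ and $\beta$ in $S$ and $\beta_1=1$. The equation $\mathsf F=\mathsf C*\uF$ is equivalent to $\alpha=\beta*\uF$, which is solved recursively within $S$. Finally, let $\gamma=\zeta*b$ with $b$ in $S$. The sequence $\gamma_l\psi_l(\uF_k)$ equals $\zeta*\bigl(b*(\uF_k,0,0,\dots)\bigr)$, so its exponential lies in $S[[q]]$.
\end{proof}

\section{Integrality and vanishing of the idealized invariants}\label{sec:ideal}

Theorems~\ref{thm:primes} and~\ref{thm:genus} rest on the following properties of the series $Z_{d,e}$, for $e\ge1$.

\begin{Zlemma}\label{Z:poly}
$Z_{d,e}$ is a polynomial in $y$.
\end{Zlemma}

\begin{Zlemma}\label{Z:ring}
The coefficients of $Z_{d,e}$ lie in $R_d$.
\end{Zlemma}

\begin{Zlemma}\label{Z:deg}
$\deg Z_{d,e}\le e\tau_d$, with equality if $(d,g)$ is extremal.
\end{Zlemma}

\begin{Zlemma}\label{Z:denom}
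Let $e$ be even. Then $Z_{p,e}\notin\Z_{(p)}[y]$ for every odd prime $p$, and $Z_{8,e}\notin\Z_{(2)}[y]$.
\end{Zlemma}

We pass from power sums to individual eigenvalues as follows.

\begin{lemma}\label{lem:val}
Let $v$ be a real valuation on a field of characteristic $0$, and let $\lambda_1,\dots,\lambda_r$ be elements of the field. If $v(\sum_i\lambda_i^e)\ge ce+c'$ for all $e\ge1$, then $v(\lambda_i)\ge c$ for all $i$.
\end{lemma}

\begin{proof}
Group equal terms and invert a Vandermonde matrix. This writes $\lambda_i^e$ as a linear combination of the power sums of exponents $e,\dots,e+r-1$, with coefficients independent of $e$. Thus $e\,v(\lambda_i)\ge ce+c''$ for a constant $c''$. Let $e\to\infty$.
\end{proof}

We first deduce the theorems, and prove Lemmas \ref{Z:poly}--\ref{Z:denom} afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
By Lemma~\ref{Z:poly} and Newton's identities, the elementary symmetric functions of $\{\lambda_\rho\}_{\rho\vdash j}$ lie in $\Q[y]$. Let $p$ be a prime that is not invertible in $R_j$, and extend the $p$--adic Gauss valuation to the algebraic closure of $\Q(y)$. By Lemmas~\ref{Z:ring} and~\ref{lem:val}, these $\lambda_\rho$ have nonnegative valuation. So their elementary symmetric functions lie in $R_j[y]$.

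Apply Proposition~\ref{prop:universal}(c) with $\gamma=\mathsf C$. The coefficients of the resulting series are integer polynomials. They involve only the $X_\rho$ with $|\rho|\le k$, and they are symmetric in those of each size. Applying $\ev_e$ therefore gives
\[
\exp\sum_lC_{l,g}\hF_{k,le}\,q^{kl}\in R_k[y][[q]].
\]
By (\ref{eq:prim}) and Lemma~\ref{lem:exp}, $n^h_{d,k}(g)\in R_k$. Equation (\ref{eq:inv}) becomes
\begin{equation}\label{eq:formula}
\sum_hn^h_{d,k}(g)\,y^{e+h}=\sum_{klm=d}\frac{\mu(m)}m\,C_{l,g}\,\hF_{k,le}(P_m(y)).
\end{equation}

For $d=k$, the right side is $\hF_{k,e}$. By Proposition~\ref{prop:universal}, $\hF_{k,e}-Z_{k,e}\in R_{k-1}[y]$ for $k\ge2$. So for even $e$, Lemma~\ref{Z:denom} shows that an odd prime $p$ occurs in a denominator at level $p$, and that $2$ occurs at level $8$. This proves the converse statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
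Extend the valuation $-\deg$ to the algebraic closure of $\Q(y)$. Lemmas~\ref{Z:deg} and~\ref{lem:val} give $\deg\lambda_\rho\le\tau_{|\rho|}$. The sequence $\tau_k/k$ is strictly increasing (see Table~1), so Proposition~\ref{prop:universal}(a) gives
\[
\deg(\hF_{k,e}-Z_{k,e})<e\tau_k .
\]
Hence $\deg\hF_{k,e}\le e\tau_k$, with equality in the extremal cases. The polynomial (\ref{eq:formula}) then has degree at most $ed\tau_k/k$. This is less than $e\tau_d$ unless $k=d$, and all the assertions follow.
\end{proof}

\subsection{Absence of poles: the proof of Lemma \ref{Z:poly}}\label{sec:poles}

Let $L^2=\omega_C$, and let $Y_g^\pm$ be the total space of $L\oplus L$, with $\C^*$ acting with weights $(1,\pm1)$. The connected equivariant Gromov--Witten series of $Y^+_g$ is $F_{d,e}$. Denote that of $Y^-_g$ by $F^-_{d,e}$. By \cite[Corollary 7.2]{BP4},
\begin{equation}\label{eq:anti}
\exp\sum_dF^-_{d,e}q^d=\sum_\rho(\lambda^-_\rho)^eq^{|\rho|},\qquad
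\lambda^-_\rho=\prod_{\square\in\rho}P_{\mathrm{hook}(\square)}(y)\in\Z[y].
\end{equation}
So $F^-_{d,e}\in\Q[y]$ for $e\ge0$. In genus $0$ we have $F^-_{d,-1}=1/(dP_d(y))$ by \cite{FP}. We will show that $F_{d,e}$ is a finite linear combination of these series.

Let $\cG$ be the part of degree $0$ and Chern number $0$ of Pardon's Grothendieck group of semi-Fano 1--cycles, with rational coefficients \cite{Par}. Its elements are represented by compactly supported cohomology classes on the spaces of 1--cycles of families of 3--folds. Disjoint union makes $\cG$ a ring. Pulling back along multiplication of cycles by $M$ is a ring endomorphism, which we call $\mathsf d_M$. Theorem 1.1 of \cite{Par} says that $\cG$ is the polynomial ring over $\Q$ on the equivariant local curve elements $x_{g,m}$, for $g\ge0$ and $m\ge1$.

These elements are instances of the following construction \cite[Section 4.3]{Par}. Let $Y$ be a rank $2$ bundle of degree $2g-2$ on a genus $g$ curve, with a fiberwise linear $\C^*$--action with nonzero weights. Choose an equivariant map $\varphi$ from the space of degree $m$ cycles in $Y$ to a representation with nonzero weights $w_1,\dots,w_r$, vanishing only at $m$ times the zero section. For $Y_g^\pm$ one can use the first $m$ power sums of the two fiber coordinates. Form the associated family with fiber $Y$ over $\PP^r$. The pull-back of the Thom class by $\varphi$ has compact support, and dividing it by $\prod w_i$ gives an element $[Y,m]\in\cG$.

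For two choices of $\varphi$, the product of the two classes equals either one of them times the Euler class of the other representation. So $[Y,m]$ does not depend on $\varphi$. In particular $\mathsf d_M[Y,m]=[Y,m/M]$, read as $0$ if $M\nmid m$.

Integration over connected stable maps defines a linear map $\gw\colon\cG\to\Q((t))$. By localization, $\gw[Y,m]$ is the connected equivariant series of $Y$ in degree $m$. For $m=1$ this is a nonzero multiple of $y^{g-1}$ \cite{BP4}. A connected curve has connected image, so $\gw$ kills $1$ and all products of two or more generators. Let $\overline\cG$ be the quotient of $\cG$ by the span of these elements. It has basis $x_{g,m}$, and the $\mathsf d_M$ act on it.

Write $[Y^-_g,m]=\sum c_{g',m'}x_{g',m'}$ in $\overline\cG$. Let $M\ge m$ be such that no $m'>M$ occurs. Applying $\gw\circ\mathsf d_M$ gives
\[
\sum_{g'}c_{g',M}\,\gw(x_{g',1})=\begin{cases}0&\text{if }M>m,\\ y^{g-1}&\text{if }M=m.\end{cases}
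\]
Thus $[Y^-_g,m]$ is a nonzero multiple of $x_{g,m}$ plus terms with $m'<m$. By induction on $m$, the classes $[Y_g^-,m]$ span $\overline\cG$.

It follows that $F_{d,e}=\gw[Y^+_g,d]$ is a finite linear combination of the $F^-_{m,e'}$. It is therefore a rational function of $y$ whose finite poles have order at most $2$. So the finite poles of $Z_{d,e}$ have order at most $2d$, a bound independent of $e$. By Newton's identities the $\lambda_\rho$ are algebraic over $\Q(y)$. Lemma~\ref{lem:val}, with $c=0$, shows that they have no poles over finite values of $y$. By (\ref{eq:tqft}), neither does $Z_{d,e}$. \qed

\section{The stable pairs calculation}\label{sec:pairs}

Let $g\ge2$, and let $N$ be a rank $2$ bundle on $C$ with determinant $\omega=\omega_C$. The group $G=\C^*$ scales the fibers. Let $\cP$ be the moduli space of stable pairs $\OO\to F$ on the total space of $N$, with degree $d$ and $\chi(F)=n$ \cite{PT}. Let $I_{n,d}$ be its invariant, defined by $G$--localization \cite{GP}. The correspondence between Gromov--Witten theory and stable pairs for local curves (\cite{BP4}, \cite{OP} and \cite[Section 5]{MPT}) gives
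\[
Z_{d,e}=\sum_nI_{n,d}\,(-z)^n,\qquad y=2-z-z^{-1}.
\]
It is proved for split $N$, and both sides are invariant under deformation of $N$. In view of Lemma~\ref{Z:poly}, the coefficients of $Z_{d,e}$ generate the same ring as the $I_{n,d}$. Also, $\deg Z_{d,e}$ is the largest value of $-n$ with $I_{n,d}\ne0$. We compute with a generic $N$.

\subsection{The generic bundle}

Fix a line bundle $A$ of large degree, and let $U=H^1(\omega^{-1}A^{-2})$ parameterize the extensions
\[
0\to A^{-1}\to N_u\to\omega A\to0 .
\]
Every stable bundle with determinant $\omega$ occurs in this family. At a stable point the Kodaira--Spencer map $U\to H^1(\End_0N_u)$ is onto, since its cokernel is $H^1(N_u\otimes A)=0$. Let $\kk=\C(U)$, and let $N$ be the generic member of the family. We work over $\overline\kk\cong\C$ unless another field is named.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] All the bundles $\Sym^iN$ are stable.
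\item[(b)] For $i=1,2,3$, every line subbundle $M\subset\Sym^iN$ has $\deg M\le e\bigl(i-\frac i{i+1}\bigr)$. If $i+1$ divides $e$, those attaining the bound form a nonempty, finite, reduced scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a representation $\pi_1(C)\to SU(2)$ with dense image, and its symmetric powers are irreducible. So (a) follows from the Narasimhan--Seshadri theorem and the openness of stability.

For (b), put $E=M^{-1}\otimes(\Sym^iN/M)$. The subbundle $M$ is defined over a finite extension of $\kk$, so it extends along every first order deformation of $N$ with fixed determinant. Hence the obstruction map $H^1(\End_0N)\to H^1(E)$ is zero.

Suppose that the binary form spanning $M$ has distinct roots at the generic point of $C$. Since $i\le3$, such forms make up an open orbit of $SL_2$ in $\PP^i$. So $\End_0N\to E$ is generically onto, and is therefore onto on $H^1$. Thus $H^1(E)=0$, and
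\[
0\le\chi(E)=(i+1)(ie-\deg M)-ie.
\]
This is the stated bound. In case of equality, the tangent space $H^0(E)$ vanishes. If instead the form has a repeated root, then all its roots are rational over the function field of $C$. In that case $M$ is a product of line subbundles of $N$, and the case $i=1$ gives the strictly better bound $ie/2$.

Finally, by \cite{MS} a bundle $V$ of rank $i+1$ has a line subbundle $M$ with $\deg V-(i+1)\deg M\le ig$. For $V=\Sym^iN$, with $i+1$ dividing $e$, such an $M$ attains the bound.
\end{proof}

We use the description of subbundles by secant spaces, as in \cite{LN}. For $0\le m\le e$, put $a=\deg(\omega A)-m$. An invertible subsheaf $L\subset N_u$ of degree $m$ maps isomorphically onto $\omega A(-D)$ for some $D\in\Sym^aC$. A divisor $D$ arises in this way, from a unique $L$, exactly when $u$ maps to zero in $H^1(\omega^{-1}A^{-2}(D))$. These spaces are the fibers of a quotient bundle $\mathcal E$ of $U\otimes\OO$ on $\Sym^aC$, of rank $m+\deg A+e$. So the pairs $(u,L)$ form a vector bundle
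\[
\cQ_m\to\Sym^aC,\qquad \dim\cQ_m=\dim U+e-2m .
\]
The variety $\cQ_m$ is proper over $U$ and smooth over $\Pic^mC$.

\begin{lemma}\label{lem:index}
If $N$ has a line subbundle of degree $m\ge0$ defined over a finite extension $\kk'/\kk$, then $2^{2m+1}$ divides $[\kk':\kk]$. If $e$ is even, $N$ has exactly $2^g$ line subbundles of degree $e/2$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a normalized Poincar\'e bundle on $\Pic^mC\times C$. Then $\Sym^aC=\PP(\mathcal V)$ and $\mathcal E=\mathcal W\otimes\OO(1)$, where
\[
\mathcal V=\pi_*(\omega A\mathcal L^{-1}),\qquad \mathcal W=R^1\pi_*(A^{-1}\mathcal L^{-1}).
\]
We have $\rk\mathcal W-\rk\mathcal V=2m$. In cohomology, $c(\mathcal V)=\exp(-\theta)$ and $c(\mathcal W)=\exp(\theta)$ \cite[Chapter VII]{ACGH}. So, with $\xi=c_1(\OO(1))$, the push-forward of $\xi^jc_{top}(\mathcal E)$ to $\Pic^mC$ is
\[
c_{2m+1+j}(\mathcal W-\mathcal V)=\frac{(2\theta)^{2m+1+j}}{(2m+1+j)!}.
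\]
The classes $\theta^i/i!$ are integral. By the projective bundle formula, $2^{2m+1}$ divides $\int\alpha\,c_{top}(\mathcal E)$ for every integral Chow class $\alpha$ on $\Sym^aC$.

Take a closed point of the generic fiber of $\cQ_m\to U$. Since $\cQ_m$ is a vector bundle over $\Sym^aC$, the class of the closure of this point is the pull-back of such an $\alpha$. Pushing forward to $U$ shows that the point has degree $\int\alpha\,c_{top}(\mathcal E)$. This proves the first statement. The second is classical: for $m=e/2$, the generic fiber is reduced of degree $\int(2\theta)^g/g!=2^g$.
\end{proof}

\begin{lemma}\label{lem:fourth}
Let $W\subset H^0(\Sym^4N)$ be an integral closed cone over $\kk$, of positive dimension. Suppose that the value of each section in $W$ at each point of $C$ is the fourth power of a vector. Then $2^{\dim W}$ divides $\deg\PP(W)$.
\end{lemma}

\begin{proof}
A point $[s]\in\PP(W)$ determines, over its residue field, a line subbundle $L\subset N$ with $s\in H^0(L^4)$. Let $m\ge0$ be the degree of $L$ at the generic point. Let $\Pi$ be the generic fiber over $U$ of
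\[
\cQ_m\times_{\Pic^{4m}C}\Sym^{4m}C ,
\]
formed using $L\mapsto L^4$. As $\cQ_m\to\Pic^{4m}C$ is smooth, we have $\dim\Pi\le(e-2m)+4m-g=2m-1$.

The image of $\Pi$ in $\PP H^0(\Sym^4N)$ is closed and contains $\PP(W)$. Hence $\dim W\le2m$, and $\deg L\ge m$ at every point of $\PP(W)$. By Lemma~\ref{lem:index}, every closed point of $\PP(W)$ has degree divisible by $2^{2m+1}$. The same then holds for $\deg\PP(W)$, which is the degree of a zero-cycle.
\end{proof}

\subsection{Denominators: the proof of Lemma \ref{Z:ring}}

The push-forward to $C$ of a $G$--fixed pair is a graded vector bundle $F_0\oplus\dots\oplus F_s$. It is a module over $\Sym N^\vee$, and the section gives generically surjective maps $\Sym^iN^\vee\to F_i$. Thus $F_0=\OO(D)$ for an effective divisor $D$. The ranks $r_i=\rk F_i>0$ form the Hilbert function of a graded quotient of length $d$ of a polynomial ring in two variables. In particular $s\le d-1$.

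Let $\mathfrak t$ be the standard character of $G$. On the fixed locus, write the virtual tangent bundle as
\[
\chi(\OO,F)+\chi(F,\OO)-\chi(F,F)=\sum_wT_w\,\mathfrak t^w.
\]
The canonical bundle of the 3--fold is $\mathfrak t^{-2}$, so Serre duality gives $T_{2-w}=-T_w^\vee$. For $w\ge0$, the Koszul resolution gives the following formula, with Euler characteristics taken on $C$:
\begin{equation}\label{eq:T}
T_{-w}=\chi(F_w)-\sum_i\Bigl(\chi(F_i,F_{i+w})-\chi(F_i,F_{i+w+1}\otimes N)+\chi(F_i,F_{i+w+2}\otimes\omega)\Bigr).
\end{equation}
Put $\eu_x(E)=\sum_ix^{\rk E-i}c_i(E)$. The virtual dimension of $\cP$ is $0$, so for any rational $\sigma\ne0$,
\begin{equation}\label{eq:loc}
I_{n,d}=\int_{[\cP^G]^{vir}}\ \prod_{w\ne0}\eu_{w\sigma}(T_w)^{-1}.
\end{equation}

Take $\sigma=1$. The fixed locus is a projective scheme, so its virtual class is integral. By (\ref{eq:T}), only the weights $-s\le w\le s+2$ occur. Moreover $T_{-s}=H^0(F_s|_D)$ is a vector bundle, so the factor $\eu_{s+2}(T_{s+2})^{-1}=\eu_{s+2}(T_{-s}^\vee)$ is integral. We conclude that
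\begin{equation}\label{eq:comp}
\text{a component with top degree $s$ contributes an element of }\Z[1/(s+1)!].
\end{equation}
Thus $I_{n,d}\in\Z[1/d!]$. It remains to prove the following.

\begin{proposition}
If $d\le7$, then $I_{n,d}\in\Z_{(2)}$.
\end{proposition}

\begin{proof}
We work over $\kk$. Let $\cP'\subset\cP$ be the locus fixed by $-1\in G$, and let $G'=G/\{\pm1\}$. The invariant part of the obstruction theory gives a $G'$--equivariant virtual class on $\cP'$. The anti-invariant part of the virtual tangent bundle is $\mathfrak t\otimes E$, for a $G'$--equivariant class $E$. Define
\[
\nu_i=\int_{[\cP^G]^{vir}}c_i^{G'}(-E)\prod_{j\ne0}\eu_j(T_{2j})^{-1},
\]
with the equivariant parameter of $G'$ set to $1$.

\emph{Step 1: $I_{n,d}=\sum_i2^i\nu_i$ in $\Q_2$.} Take $\sigma=\frac12$ in (\ref{eq:loc}). The odd weights have total rank $0$, by Serre duality. Their factor is therefore the value at $v=2$ of
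\[
\prod_j\prod_x\bigl(1+v(j+x)\bigr)^{-1}=\sum_iv^ic_i^{G'}(-E),
\]
where $x$ runs over the virtual Chern roots of $T_{2j+1}$. Expand in the nilpotent Chern classes. The coefficients are rational functions of $v$ whose denominators are products of factors $1+jv$. Their Taylor series converge $2$--adically at $v=2$ to their values. So it suffices to show that $\nu_i\in\Z_{(2)}$.

\emph{Step 2: push-forward to affine space.} The cycle of a pair in $\cP'$ meets each fiber of $N$ in points $\pm v_1,\pm v_2,\pm v_3$, up to copies of the origin. The elementary symmetric functions $b_j$ of $v_1^2,v_2^2,v_3^2$ are, up to sign, the coefficients of the characteristic polynomial of the pair. They define a map
\[
b\colon\cP'\to\mathbf A=\bigoplus_{j=1}^3H^0(\Sym^{2j}N).
\]
It is proper, because bounds on these coefficients bound the support of the pair. The group $G'$ acts on the summands with weights $1,2,3$. If $b_1=b_3=0$, then at each point of $C$ we may assume $v_3=0$ and $v_2^2=-v_1^2$. So in this case $b_2$ is pointwise a fourth power.

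The equivariant Chow group of $\mathbf A$ is free over $\Z[\sigma']$ on $[\mathbf A]$, where $\sigma'$ is the parameter of $G'$. Let $\res(f(\sigma')[\mathbf A])$ be $f(1)$ divided by the product of all the weights of $\mathbf A$, so that $\res[0]=1$. Virtual localization on $\cP'$ gives
\[
\nu_i=\res\,b_*\bigl(c_i^{G'}(-E)\cap[\cP']^{vir}\bigr).
\]
The equivariant Chow group of $b(\cP')$ is generated over $\Z[\sigma']$ by invariant subvarieties \cite{Bri}. This holds over $\kk$ by excision, since every $G'$--variety has a dense open subset that is the product of a variety with trivial action and a quotient of $G'$. It is therefore enough to show that $\res[W]\in\Z_{(2)}$ for each invariant $\kk$--subvariety $W\subset b(\cP')$.

\emph{Step 3: induction on $\dim W$.} If $\dim W=0$, then $W$ is the origin. If some coordinate of weight $j\in\{1,3\}$ is not identically zero on $W$, then $j\res[W]$ is the residue of its divisor, and induction applies. Otherwise $W$ is a cone as in Lemma~\ref{lem:fourth}, and
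\[
\res[W]=\deg\PP(W)/2^{\dim W}\in\Z.\qedhere
\]
\end{proof}

\subsection{The degree bound in Lemma \ref{Z:deg}}

For a fixed pair, define $\delta_i$ by $\deg F_i=e(\delta_i-ir_i)$. Recall Macaulay's conditions: $r_i\le i+1$, and $r_{i+1}\le r_i$ once $r_i\le i$. We need four estimates.
\begin{enumerate}
\item[(i)] $\delta_i\ge0$, strictly if $r_i\le i$.
\item[(ii)] If $r_i=1$ and $1\le i\le3$, then $\delta_i\ge i/(i+1)$.
\item[(iii)] If $r_i=r_{i+1}=1$ with $i\ge1$, then $\delta_j\ge j/2$ for $i\le j\le s$.
\item[(iv)] If $r_2=r_i=2$ with $i\ge2$, then $\delta_i\ge\frac23(i-1)$.
\end{enumerate}
The first two are Lemma~\ref{lem:generic}. In (iii), $F_{i+1}^\vee\subset\Sym^{i+1}N$ is spanned by a binary form with proportional partial derivatives. Such a form is a power of a linear form. It follows that $F_j^\vee\subset L^j$ for $i\le j\le s$, where $L\subset N$ is a line subbundle, and $\deg L\le e/2$. In (iv), the kernel $M$ of $\Sym^2N^\vee\to F_2$ has degree at most $-\frac83e$ by Lemma~\ref{lem:generic}(b). The kernel in degree $i$ is $M\otimes\Sym^{i-2}N^\vee$, which gives the estimate.

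By Riemann--Roch,
\[
-\frac{\chi(F)}e=\frac{d(d+3)}4+x,\qquad x=\sum_ix_i,\qquad
x_i=r_i\Bigl(i-\frac{r_0+\dots+r_{i-1}}2-\frac{r_i-1}4\Bigr)-\delta_i .
\]
We must show that $x\le\eta_d$. If $r=(1,\dots,1)$, then $x_i=i/2-\delta_i\le0$ for all $i$.

Otherwise $r_1=2$. Let $a$ be the last index with $r_a\ge2$. Split $x=x'+x''$ into the sums over $i\le a$ and over $i>a$. With $w_i=\sum_{0<j<i}(r_j-2)$, we have
\[
x_i=r_i\Bigl(\frac{3-r_i}4-\frac{w_i}2\Bigr)-\delta_i\qquad(i\ge1).
\]
In particular $x_0+x_1\le\frac12$.

If $r_2=2$, then (iv) gives $x'\le\frac a2-\frac{a(a-1)}3$. This bound is $\frac13$ for $a=2$, is $-\frac12$ for $a=3$, and is at most $-2$ for $a\ge4$. If $r_2=3$, then $x_2\le0$, and (i) gives $x_i<-\frac12$ for $3\le i\le a$. In all cases $x'\le\frac12$.

If $s\ge a+2$, then (iii) gives $x_i\le-\frac12$ for every $i>a$, so $x<0$. Suppose that $s\le a+1$. Then $x''$ is either $0$ or $\frac12(1-w_{a+1})-\delta_{a+1}$. So $x''<\frac12$, and $x''\le0$ if $r_2=3$. It follows that $x<0$ whenever $a\ge3$. Six sequences remain, and (ii) and (iv) give the following bounds.
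\[
\begin{array}{c|cccccc}
r&(1,2)&(1,2,1)&(1,2,2)&(1,2,3)&(1,2,2,1)&(1,2,3,1)\\ \hline
x\le&1/2&1/3&1/3&1/2&1/12&-1/4
\end{array}
\]
Thus $x\le\eta_d$, and $\deg Z_{d,e}\le e\tau_d$. Equality requires $r=(1,2,d-3)$ if $3\le d\le6$, and $r=(1,\dots,1)$ for all other $d$.

\subsection{The extremal terms: end of the proofs of Lemmas \ref{Z:deg} and \ref{Z:denom}}

For $d=1$ we have $Z_{1,e}=y^e$. Let $3\le d\le6$, with $(d,g)$ extremal. The fixed pairs with $x=\eta_d$ have $F_0=\OO$ and $F_1=N^\vee$, and $F_2=\Sym^2N^\vee/M$ is a quotient bundle of rank $d-3$ and least degree. By Lemma~\ref{lem:generic}, they form a nonempty finite reduced scheme. By (\ref{eq:T}), $T_0=\chi(M,F_2)$, which has rank $0$. The ranks of all the $T_w$ are the same at each of these points. So all the points make the same nonzero contribution to (\ref{eq:loc}).

Now let $d\ge2$ and $e=2m$. The fixed pairs with $r=(1,\dots,1)$ and $x=0$ are given by $F_i=L^{-i}$, where $L\subset N$ has degree $m$. They form $2^g$ reduced points, by Lemmas~\ref{lem:generic} and~\ref{lem:index}. We have $T_{1-d}=0$. For $0\le w\le d-2$, formula (\ref{eq:T}) gives
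\[
\rk T_{-w}=m\bigl((d-w-1)(w+2)-2(d-w-1)(w+1)+(d-w-2)w\bigr)=-wm .
\]
The total contribution of these points is therefore
\begin{equation}\label{eq:top}
\pm2^g\prod_{w=1}^{d-2}\Bigl(\frac w{w+2}\Bigr)^{wm}
=\pm2\left(\frac{4\,(d!)^2}{d^d(d-1)^{d-1}}\right)^{m}.
\end{equation}
It is nonzero, which completes the proof of Lemma~\ref{Z:deg}.

For $d=8$, the number (\ref{eq:top}) is, up to sign, the leading coefficient of $Z_{8,e}$. Its $2$--adic valuation is $1-8m<0$. For an odd prime $d=p$, its $p$--adic valuation is $-(p-2)m<0$. Every other fixed component with the same $n$ has $s\le p-2$, so its contribution is $p$--integral by (\ref{eq:comp}). This proves Lemma~\ref{Z:denom}. \qed

\begin{remark}
For $d=2$, the value $\pm2^g$ in (\ref{eq:top}) agrees with the closed formula of \cite{BP2}. For $d=g=3$ we obtain $\pm8/3$. The eight subbundles responsible for this fraction are the ones used in \cite{BP3} to show that a curve of genus $3$ is not 3--rigid.
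\end{remark}

\section{Integrality for isolated curves}\label{sec:isolated}

We begin with a fact about covers. Its proof is Solomon's argument \cite{So}.

\begin{lemma}\label{lem:solomon}
Let $\Gamma$ be a finitely generated group, and let $K$ be a normal subgroup such that $\Gamma/K$ surjects onto $\Z$. Fix $i\ge1$. Let $\gamma^{(i)}_l$ count the transitive $\Gamma$--sets of size $l$ whose $K$--orbits have size $i$, with weights $1/|\Aut|$. Then $\exp\sum_l\gamma_l^{(i)}q^l\in\Z[[q]]$.
\end{lemma}

\begin{proof}
The coefficient of $q^n$ is $1/n!$ times the number of homomorphisms $\Gamma\to S_n$ for which all $K$--orbits have size $i$. Write $\Gamma=\Gamma_0\rtimes\Z$ with $K\subset\Gamma_0$. The condition depends only on the restriction $\phi$ to $\Gamma_0$. If $\phi$ extends to $\Gamma$, its extensions form a torsor under its centralizer $Z(\phi)\subset S_n$. Since $\phi$ has $n!/|Z(\phi)|$ conjugates, each conjugacy class of restrictions contributes $0$ or $n!$ homomorphisms.
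\end{proof}

\subsection{Clusters}

We recall what is needed from \cite{IP}. Fix a bound on area. A \emph{cluster} is an open and closed set of stable maps lying near an embedded curve $C'$, its core. It is \emph{elementary} if it consists of covers of $C'$, the curve $C'$ is super-rigid, and the normal operator is $D'\oplus D'$ on $L\oplus L$, where $L^2=\omega_{C'}$.

For an elementary cluster, the Euler class of the obstruction bundle is identified in \cite[Section 3]{IP} with the equivariant integrand of the 3--fold $Y^-$ of Section~\ref{sec:poles}. This is an identity of classes, so it holds on each component of the moduli space.

A general cluster is treated by the recursion of \cite[Corollary 2.5, Theorem 7.1 and Lemma 8.2]{IP}. The bound on genus in that recursion is removed in \cite[Section 3]{DIW}. It expresses the contribution of a cluster as a finite signed sum of contributions of elementary clusters, and it uses only two properties of the virtual class:
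\begin{enumerate}
\item[(1)] additivity under decompositions into open and closed subsets;
\item[(2)] invariance of the contribution of an open and closed subset of the moduli space over a path of almost complex structures.
\end{enumerate}
All the clusters that appear can be taken inside any open set containing the closure of the original one. We use the recursion in this form. It is applied to another refinement of Gromov--Witten theory in \cite{Ya}.

\subsection{Proof of Theorem \ref{thm:isolated}}

Fix a bound on the degree, and a tubular neighborhood $V$ of $C$ containing no other curve within that bound. The covers of $C$ form a cluster. Since $C$ is regular, the cluster persists when $J$ is perturbed to be generic.

Define the level of any nonconstant stable map to $V$ by composing it with the retraction $V\to C$. This function is locally constant, also when $J$ varies. So each step (1) or (2) remains valid after intersecting with the maps of level $k$. The level $k$ series of $C$ is therefore a finite signed sum of the level $k$ series of elementary clusters in $V$. It suffices to show that, for each of these, the polynomials (\ref{eq:inv}) lie in $\Z[y]$.

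Let the core $C'$ have genus $e'+1$, degree $d'$ and level $k'$. Let $\Gamma=\pi_1(C')$, and let $K$ be the kernel of $\Gamma\to\pi_1(C)$. The group $\Gamma/K$ has finite index in $\pi_1(C)$, so it surjects onto $\Z$. In particular $e'\ge0$.

Consider a cover of $C'$ of degree $jl$ whose fundamental group has image $H\subset\Gamma$ of index $l$. Its level over $C$ is
\[
\frac{k'jl}{[\Gamma:HK]}=k'ji,
\]
where $i=[HK:H]$ is the size of the $K$--orbits in $\Gamma/H$. Lift such maps to the cover of $C'$ determined by $H$, as in (\ref{eq:prim}). The level $k$ series of the cluster is then
\begin{equation}\label{eq:cluster}
\sum_{k'ij=k}\ \sum_l\gamma_l^{(i)}\,\hF^-_{j,le'}\,q^{d'jl},
\end{equation}
where $\hF^-$ is the primitive part of $F^-$.

By (\ref{eq:anti}), Proposition~\ref{prop:universal}(b) holds for $\hF^-$, with $\lambda_\rho$ replaced by $\lambda_\rho^-\in\Z[y]$. By Lemma~\ref{lem:solomon} and Proposition~\ref{prop:universal}(c), the exponential of each inner sum in (\ref{eq:cluster}) lies in $\Z[y][[q]]$. Lemma~\ref{lem:exp} completes the proof. \qed

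\section{The congruence for Hurwitz numbers}

We prove Theorem~\ref{thm:216}, and may assume $e\ge1$. Let $f_j(\rho)\in\Z$ be the scalar by which the sum of all $j$--cycles acts on the representation $\rho$ of $S_d$. In terms of the contents $c$ of the boxes of $\rho$,
\[
f_2=\sum c,\qquad f_3=\sum c^2-\binom d2 .
\]

Allow disconnected covers in the definition of $\Upsilon_{d,g}$. A cover with one node is an \'etale cover together with an unordered pair of points in a given fiber. So Frobenius's formula gives the disconnected count
\[
\Upsilon^\bullet_{d,g}=e\sum_{\rho\vdash d}H_\rho^{2e}\Bigl(27ef_2(\rho)^2-27\binom d2-f_3(\rho)\Bigr).
\]
Each cover being counted has exactly one connected component that is not \'etale; for $D_{d,g}$ this holds by parity. Hence $\sum\Upsilon^\bullet_{d,g}q^d$ is the product of $\sum\Upsilon_{d,g}q^d$ and the series (\ref{eq:etale}), which is a unit of $\Z[[q]]$. It suffices to prove that $216$ divides $\Upsilon^\bullet_{d,g}$.

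\emph{Modulo $27$.} Only the terms $H_\rho^{2e}f_3(\rho)$ matter. We use the standard description of the $3$--blocks of $S_d$ \cite[Chapter 6]{JK}. If $3\nmid H_\rho$, then $\rho$ has defect zero, so $f_3(\rho)=0$. If $3\mid H_\rho$, then $27\mid H_\rho^{2e}$, unless $e=1$ and $\rho$ lies in a block of weight one. Such a block has three members. Each has $H_\rho^2\equiv9\bmod27$, and their values of $f_3$ agree modulo $3$. So the block contributes $0$ modulo $27$.

\emph{Modulo $8$.} Transposing $\rho$ does not change its term. So a pair $\rho\ne\rho'$ with $H_\rho$ even contributes a multiple of $8$. If $\rho=\rho'$, the even hooks come in pairs, so either $4\mid H_\rho$ or $H_\rho$ is odd. The partitions with $H_\rho$ odd are the staircases $(m,m-1,\dots,1)$. For these, $f_2=0$, $\sum c^2=2\binom{m+2}4$ and $d(d-1)=6\binom{m+2}4$. Hence
\[
27\binom d2+f_3\equiv d(d-1)+\sum c^2=8\binom{m+2}4\equiv0\pmod 8 .
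\]
This proves Theorem~\ref{thm:216}. \qed

\appendix
\section{Appendix: Tables of numbers}

Table~1 lists the first constants in Theorems~\ref{thm:primes} and~\ref{thm:genus}. Table~2 lists some invariants of level $2$. It is computed from (\ref{eq:formula}) and the identity
\[
\hF_{2,e}=y^{2e}\bigl((4+2\sqrt y)^e+(4-2\sqrt y)^e-2\cdot4^e\bigr),
\]
which follows from the degree $2$ formula of \cite{BP2}. The entry $-4096$ gives $n^3_4(3)=4032-4096=-64$. This agrees with the inversion formula of \cite[Proposition 2.1]{BP1}, but differs from the value printed in Table 2 of that paper.

\begin{table}[ht]
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
k&1&2&3&4&5&6&7&8\\ \hline
\tau_k&1&5/2&5&22/3&31/3&14&35/2&22\\ \hline
\text{primes inverted in }R_k&\text{none}&\text{none}&3&3&3,5&3,5&3,5,7&2,3,5,7\\ \hline
\end{array}
\]
\caption{The constants $\tau_k$ and the rings $R_k$.}
\end{table}

\begin{table}[ht]
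\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
(d,g)&h=3&h=4&h=5&h=6&h=7&h=8\\ \hline
(2,3)&8&0&0&0&0&0\\ \hline
(2,4)&0&96&0&0&0&0\\ \hline
(2,5)&0&0&768&32&0&0\\ \hline
(4,2)&0&60&0&0&0&0\\ \hline
(4,3)&-4096&5120&-2560&640&24112&1012\\ \hline
(6,2)&0&0&0&7040&0&0\\ \hline
\end{array}
\]
\caption{The invariants $n^h_{d,2}(g)$. In these rows they vanish for all other $h$.}
\end{table}

\end{document}
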